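# Equation of state of quark matter beyond $\mu_B/T=\pi$: Polyakov-line model

Claude

*Autonomous unpublished manuscript*

## Abstract

The Taylor expansion of the pressure in $\mu_B/T$ is studied in the deconfined phase of the SU(3) Polyakov-line model. The model has the quark determinant of the Chiral Mean Field (CMF) model, and no mean-field approximation is made. For large Polyakov-line coupling $J$ we prove that the radius of convergence is exactly $\pi$, and we obtain the large-order law of the coefficients with its leading constant. The radius does not, however, bound the useful range of the expansion. Up to an order proportional to $J^3$, the truncated series approaches the true pressure and baryon density geometrically for all real $|\mu_B/T|\le 3\pi$. The best attainable error in the pressure lies between $e^{-CJ^3}$ and $e^{-cJ^3}$.

## 1. Introduction

Lattice QCD reaches finite baryon density mainly by expanding the pressure in $\mu\equiv\mu_B/T$. Motornenko et al. [1] used the CMF model to estimate how far this can go. They assumed the range $|\mu|<\pi$, motivated by the Roberge–Weiss (RW) transition at $\mu=i\pi$ [2], and concluded that denser matter needs other input. For quark-gluon matter they noted that the radius of convergence may depend on the nature of this transition.

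Opinions on that point differ. The cluster expansion model gives a radius that tends to $\pi$ at high temperature [3]. Lombardo [4] argued that a strong first-order transition allows a much larger, possibly infinite, radius. The review [5] states that the RW transition cannot be seen in the radius. Mean-field theory supports the second view, since a nondegenerate stationary point continues analytically through a first-order transition (cf. [6]). In practice, Taylor series are trusted up to $\mu\approx2$–$2.5$ [7] and resummations up to about $3.5$ [8]. These ranges rest on numerical comparisons rather than on error bounds.

Droplet theory predicts an essential singularity at a first-order transition [9]. Isakov [10] proved this for the Ising model at low temperature, and Friedli and Pfister [11] extended it to two-phase models with finitely many spin values. Those theorems concern derivatives at the transition point. They do not cover SU(3) variables, or the accuracy of a series used outside its disc of convergence.

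Here we determine both the radius and the actual reach of the expansion for the CMF quark sector with a fluctuating Polyakov loop. Our contour induction follows Zahradník and Borgs–Imbrie [12]. Volume-dependent domains of analyticity, and positivity at a saddle point, are ideas of Isakov [10].

## 2. The Polyakov-line model

### 2.1 Definition

Each site of a cube $\Lambda\subset\mathbb Z^3$ carries $L_x\in SU(3)$, with $\Phi_x=\frac13\mathrm{Tr}L_x$ and $L=1$ outside $\Lambda$. The partition function is [13]

$$
Z_\Lambda=\int\prod_x dL_x\,w(L_x,\mu)\,\exp\Big[-J\sum_{\langle xy\rangle}\big(1-\mathrm{Re}\,\Phi_x\bar\Phi_y\big)\Big],\tag{1}
$$

$$
w(L,\mu)=\prod_j\det(1+t_je^{\mu/3}L)\,\det(1+t_je^{-\mu/3}L^\dagger).\tag{2}
$$

Here $t_j=e^{-E_j/T}<1$ runs over the quark levels of one cell, and $\sum_jt_j<\infty$. Since $\det(1+tL)=1+3\Phi t+3\bar\Phi t^2+t^3$, Eq. (2) is the quark term of [1] with a sum over levels in place of the momentum integral. Large $J$ corresponds to the deconfined phase.

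The pressure per cell, in units of $T$ and up to a constant, is

$$p(\mu)=\lim|\Lambda|^{-1}\ln Z_\Lambda=\sum_nc_n\mu^n .$$

It is even in $\mu$. Three parameters enter the results:

$$
\rho_q=3\sqrt{\pi^2+E_{\min}^2/T^2},\qquad \kappa=9J,\qquad \Delta=2\sqrt3\sum_j\frac{t_j}{1+t_j+t_j^2}.
$$

The first is the distance to the nearest zero of $w(1,\mu)$. As $J\to\infty$, a cubic $Z_3$ bubble of volume $V$ has surface energy $\kappa V^{2/3}$, and $\Delta$ is the jump of the imaginary density at $\mu=i\pi$.

Let $\omega=e^{2\pi i/3}$. Equation (2) gives $w(\omega L,\mu)=w(L,\mu+2\pi i)$ and $w(L^\dagger,\mu)=w(L,-\mu)$, and $w>0$ for imaginary $\mu$. Comparing the factors of (2) one by one also gives

$$
|w(\omega^{\pm1},\mu)|<|w(1,\mu)|\qquad\text{for } |\mathrm{Im}\,\mu|<\pi.\tag{3}
$$

Throughout, $\pi<\mu_1<\rho<\rho_q$ are fixed, $\theta>0$ is small, and $J$ is large depending on $\theta$. Positive constants $c,C$ do not depend on $J$. The constants in $O(\theta)$ are absolute.

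### 2.2 Contours

For $z\in Z_3$ put $q_z=\frac13(1+2\,\mathrm{Re}\,\bar z\Phi)$. These numbers sum to one, and are nonnegative because $\mathrm{Re\,Tr}L\ge-\frac32$. The energy of a bond is $\beta U_{xy}$, where

$$\beta=\tfrac32J,\qquad U_{xy}=1-\sum_zq_z(x)q_z(y).$$

Give each site the *label* $\sigma_x$ that maximizes $q_z$, and set $u_x=1-q_{\sigma_x}$. Then $U_{xy}\ge\max(u_x,u_y)$. For different labels $U_{xy}\ge\frac19$. For equal labels $0\le u_x+u_y-U_{xy}\le2u_xu_y$. Therefore

$$
e^{-\beta U_{xy}}=e^{-\beta(u_x+u_y)}(\delta_{\sigma_x\sigma_y}+f_{xy}),\qquad 0\le e^{-\beta(u_x+u_y)}f_{xy}\le2\beta U_{xy}^2e^{-\beta U_{xy}}.\tag{4}
$$

Expanding in $f$ gives a sum over labels and over sets $B$ of bonds, where $B$ contains every bond with different labels. Endpoints of $B$ are called *excited*.

Each site is integrated with $d\nu\propto e^{-6\beta u}dL$, normalized to mass one in each label sector. An unexcited site contributes $w_z=\int_{\sigma=z}w\,d\nu$. As $J\to\infty$, this tends to $w(z,\mu)$ locally uniformly in $\mu$.

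Choose reference labels $Q=\{1\}$ or $Q=\{1,\bar\omega\}$. A site is a *defect* if it is excited or its label is outside $Q$. A *contour* $\gamma$ is a connected component of defects, together with its labels and bonds. Here two sites are adjacent if their $\ell^\infty$ distance is one. The contour has $|\gamma|$ sites, of which $b\ge1$ are excited, and weight

$$W_\gamma=\int\prod_{x\in\gamma}w\,d\nu\prod_{B\cap\gamma}f .$$

In each nearest-neighbour component of the complement of $\gamma$, the sites adjacent to $\gamma$ form a nearest-neighbour connected set [14]. They therefore share one label in $Q$. The finite components are the *holes*. Every bond leaving $\gamma$ starts at an excited site, so there are at most $6b$ such bonds.

**Lemma 1.** *Let $\gamma$ have exterior label 1. Let $M$ be the number of unexcited sites with label $\ne1$ when $\gamma$ is the only contour. For $|\mu|\le\rho$,*

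$$
|W_\gamma|\le(CJ^{-1/2})^b\,e^{-(1-\theta)\kappa M^{2/3}}\prod_{x\in\gamma\ \mathrm{unexcited}}|w_{\sigma_x}|.
$$

*Proof.* Integrate out the unexcited sites. Then define $U_{xy}$ with each of them set equal to its label, so that $u=0$ there. By (4), a bond in $B$ contributes at most

$$(C/\beta)\,e^{-(1-\theta)\beta U_{xy}}\,e^{-\theta\beta(u_x+u_y)/4}.$$

Any other bond obeys this bound without the factor $C/\beta$, since $U_{xy}\le u_x+u_y$.

The sum $\sum U_{xy}$ is the expected number of bonds with different values when each site independently draws $z$ with probability $q_z$. In every draw at least $M$ sites have $z\neq1$. The edge-isoperimetric inequality in $\mathbb Z^3$ thus gives $\sum U_{xy}\ge6M^{2/3}$, and $6\beta=\kappa$.

The remaining integral at an excited site is $\int e^{-3\theta\beta u/2}dL\le C\beta^{-4}$, because $u$ vanishes quadratically at the centre elements. This is of the same order as the normalization of $\nu$. Finally, $b\le2|B\cap\gamma|$. ∎

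Suppose that $|w_z|\le e^{-g}|w_1|$ for all $z\notin Q$, with a fixed $g>0$. Lemma 1 then gives

$$
e^{12b}\,|W_\gamma|\,|w_1|^{-|\gamma|}\le\lambda_\gamma\,e^{-(1-\theta)\kappa M^{2/3}},\qquad\lambda_\gamma=J^{-b/4}e^{-g(|\gamma|-b)}.\tag{5}
$$

At most $C^b\binom nb$ contours with $n$ sites, $b$ of them excited, contain the origin. To see this, explore the contour site by site. The nearest neighbours of an unexcited site belong to the contour and have the same label. At an excited site, record its $3\times3\times3$ neighbourhood. This procedure reaches every site of the contour. Hence

$$
\delta:=27\sum_{\gamma\ni0}\lambda_\gamma e^{g|\gamma|/2}\le27\sum_ne^{-gn/2}\big[(1+CJ^{-1/4})^n-1\big]\to0\quad(J\to\infty).\tag{6}
$$

Consider translation-invariant weights with $|K_\gamma|\le\lambda_\gamma$. For a finite set $G$, let $\Xi_G$ be the sum of $\prod K_\gamma$ over families of contours at distance at least two from each other and from $G^c$. By (6), the Kotecký–Preiss criterion [15] holds. So $\ln\Xi_G$ has a convergent cluster expansion, in which the clusters touching any $n$ given sites have total absolute weight at most $\delta n$. We use two consequences, where $|\partial G|$ counts the bonds leaving $G$.

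* **(A)** The limit $\varphi=\lim|\Lambda|^{-1}\ln\Xi_\Lambda$ exists and is analytic in the weights. Moreover $|\varphi|\le\delta$ and $|\ln\Xi_G-|G|\varphi|\le|\partial G|$.
* **(B)** $\partial\ln\Xi_G/\partial K_\gamma=e^{-\psi_\gamma}$, where $\psi_\gamma$ is analytic and $|\psi_\gamma|\le\delta|\gamma|$. A change $K\to\tilde K$ therefore changes $\varphi$ and $|G|^{-1}\ln\Xi_G$ by at most $\sum_{\gamma\ni0}|K_\gamma-\tilde K_\gamma|e^{\delta|\gamma|}$.

## 3. The Taylor expansion across the phase diagram

Let $S_N=\sum_{n\le N}c_n\mu^n$, and let $R_N$ be the maximum of $|p-S_N|$ over real $|\mu|\le\mu_1$.

**Theorem.** *For all sufficiently large $J$ the following hold.*

*(i) Reach. For $1\le N\le cJ^3$,*

$$R_N\le C(\mu_1/\rho)^N .$$

*On the same interval, the baryon density satisfies $|p'-S_N'|\le CN(\mu_1/\rho)^N$.*

*(ii) Radius. The radius of convergence is exactly $\pi$. More precisely, fix $0<\varepsilon<1$ and let $J\ge J_\varepsilon$. Then all $n\ge C_\varepsilon J^3$ satisfy*

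$$
\pi^n|c_n|\le\exp\big[-(1-\varepsilon)\,9J\,(n/\pi\Delta)^{2/3}\big],
$$

*and every interval $[N,(1+\varepsilon)N]$ with $N\ge C_\varepsilon J^3$ contains an $n$ with*

$$
\pi^n|c_n|\ge\exp\big[-(1+\varepsilon)\,9J\,(n/\pi\Delta)^{2/3}\big].
$$

*(iii) Best accuracy. $e^{-CJ^3}\le\inf_NR_N\le e^{-cJ^3}$.*

Since $\rho_q>3\pi$, one may always take $\mu_1=3\pi$. The limit $\rho_q$ cannot be raised. At fixed $n$, the $c_n$ tend as $J\to\infty$ to the free-quark coefficients, whose series has radius $\rho_q$.

### 3.1 Real chemical potential

Put $\mu=i(\pi-h)$, so that $h=0$ is the RW point and $\mathrm{Re}\,h=\pi-\mathrm{Im}\,\mu$. Choose $r$ so small that the disc $|h|\le2r$ lies in $|\mu|<\rho$ and that on this disc

$$
|2\partial_h\ln w(1,\mu)-\Delta|\le\theta\Delta/4,\qquad|w(\omega,\mu)|<|w(1,\mu)|.
$$

Put $\eta=r^2/4\pi<0.1$ and

$$\Omega=\{|\mu|\le\rho,\ |\mathrm{Im}\,\mu|\le\pi-\eta\}.$$

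By (3), one value of $g$ makes (5) valid on $\Omega$ with $Q=\{1\}$, and on $|h|\le2r$ with $Q=\{1,\bar\omega\}$.

*Proof of (i).* Take $Q=\{1\}$ and $K_\gamma=W_\gamma/w_1^{|\gamma|}$. On $\Omega$ we have $|K_\gamma|\le\lambda_\gamma$, so $p=\ln w_1+\varphi$ exists and is analytic. Contours touching the boundary of $\Lambda$ obey the same bound and contribute only a surface term. We omit them from now on.

On the whole disc $|\mu|\le\rho$, the bound (5) acquires an extra factor $e^{CM}$, with $M=|\gamma|-b$. For $M\le c_1J^3$ this is compensated by $e^{-(1-\theta)\kappa M^{2/3}}$. Keeping only these contours defines a function $p_*$ that is analytic and bounded by $C$ for $|\mu|\le\rho$. By (B) and (6),

$$|p-p_*|\le e^{-c_2J^3}\quad\text{on }\Omega .$$

The set $\Omega$ contains the real interval and the disc $|\mu|\le3$. Cauchy's estimates for $p_*$ at radius $\rho$, and for $p-p_*$ at radius 3, give

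$$
R_N\le C(\mu_1/\rho)^N+Ce^{-c_2J^3}(\mu_1/3)^N.
$$

For $N\le c_2J^3/\ln(\rho/3)$, the second term is at most a constant times the first. Differentiating the two series costs a factor $CN$, and $(p-p_*)'$ is bounded by Cauchy's estimate in $\Omega$. ∎

Taking $N=\lfloor cJ^3\rfloor$ proves the upper bound in (iii).

### 3.2 The Roberge–Weiss point

Now take $Q=\{1,\bar\omega\}$. Let $Z_G(h)$ be the partition function with exterior label 1 and contours at distance at least two from $G^c$. The map $L\to\bar\omega L^\dagger$ exchanges the two reference labels and sends $h$ to $-h$. Also $Z_G(\bar h)=\overline{Z_G(h)}$.

For a contour with exterior label 1, let $I$ be the union of its $\bar\omega$-holes. Put $V(\gamma)=|I|\le M$ and

$$
K_\gamma=\frac{W_\gamma}{w_1^{|\gamma|}}\,\frac{Z_I(-h)}{Z_I(h)}.\tag{7}
$$

Summing over outermost contours and iterating gives $Z_G=w_1^{|G|}\Xi_G$, for $G$ a cube or a union of holes. Let $Z^{(k)}_G$ and $p_k$ be the partition function and the pressure with only the weights of $V(\gamma)\le k$ retained. Define

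$$
D_k=\Big\{|h|<r+\frac r{k+1},\ \mathrm{Re}\,h>-r_k\Big\},\qquad r_k=\frac{(1-4\theta)\kappa}{\Delta(k+1)^{1/3}}.
$$

**Lemma 2.** *If $V(\gamma)=V$, then $K_\gamma$ is analytic on $D_V$, and there*

$$
|K_\gamma|\le\lambda_\gamma\exp\big[-(1-\theta)\kappa V^{2/3}+(1+\theta)\Delta V\max(0,-\mathrm{Re}\,h)\big].\tag{8}
$$

*On $D_{k+1}$, for every finite $G$,*

$$
\big|\partial_h\ln Z^{(k)}_G-\tfrac12\Delta|G|\big|\le\tfrac12\theta\Delta|G|.\tag{9}
$$

*Proof.* We use induction on $V$. The case $V=0$ of (8) is (5).

On $D_V$, the bound (8) is at most $\lambda_\gamma e^{-2\theta\kappa V^{2/3}}$. The distance from $D_{V+1}$ to the boundary of $D_V$ is at least $c(V+1)^{-2}$. Hence $|\partial_hK_\gamma|\le C\lambda_\gamma$ on $D_{V+1}$. By (B), (6) and the choice of $r$, the bounds (8) for $V\le k$ therefore imply (9).

Now let $V\ge1$ and $h\in D_V$. Contours inside $I$ have smaller $V(\gamma)$, so $Z_I=Z_I^{(V-1)}\ne0$. If also $-h\in D_V$, integrate (9) along the horizontal segment from $h$ to $-\bar h$. Together with (5), this gives (8).

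Otherwise $\mathrm{Re}\,h\ge r_V$. Let $k$ be the largest integer with $\mathrm{Re}\,h<r_{k+1}$. Then $cJ^3\le k<V-1$ and $\pm h\in D_{k+1}$. Put $P=\mathrm{Re}\,p_{V-1}(h)$. By (9), (8) and (B),

$$
\alpha:=P-\mathrm{Re}\,p_k(-h)\ge(1-\theta)\Delta r_{k+2}-e^{-\kappa k^{2/3}/2}\ge k^{-1/3}.
$$

We claim that every union of holes $I'$ with $|I'|\le V$ satisfies

$$
|Z_{I'}(\pm h)|\le e^{P|I'|+|\partial I'|}.\tag{10}
$$

For $+h$ this is (A). For $-h$ we use induction on $|I'|$.

Fix the outermost contours $\gamma_i$ among those with exterior label 1 and $V(\gamma_i)>k$. Let $G$ be the part of $I'$ outside them and their holes. No $\gamma_i$ fits inside a $\bar\omega$-hole of size at most $k$, so the sum over the remaining contours in $G$ is $Z_G^{(k)}(-h)$. Apply (A) to this factor, (10) to the holes, and (5) to the $\gamma_i$. The result is

$$
|Z_{I'}(-h)|\le e^{P|I'|+|\partial I'|}\sum_{\{\gamma_i\}}e^{-\alpha|G|}\prod_i\lambda_{\gamma_i}e^{\delta|\gamma_i|-\kappa k^{2/3}/2}.
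$$

Each term of the sum is a tiling of $I'$ by single sites and filled contours. Build the tiling by always covering the lexicographically first free site. The choices at each step have total weight at most $e^{-\alpha}+e^{-\kappa k^{2/3}/2}\le1$. The sum is thus at most one, which proves (10).

By (10) and (A), $|Z_I(-h)/Z_I(h)|\le e^{2|\partial I|}\le e^{12b}$. Now (5) gives (8). ∎

It follows that $p=\lim p_k$ is analytic in the half-disc $|h|<r$, $\mathrm{Re}\,h>0$, and continuous on its closure. On that closure,

$$
|p-p_k|\le e^{-(1-\theta)\kappa k^{2/3}}.\tag{11}
$$

This half-disc, its mirror image and $\Omega$ cover $|\mu|<\pi$. So the radius is at least $\pi$, and $\pi^n|c_n|\le C$ for all $n$.

### 3.3 Large orders

*Upper bound in (ii).* Put $k=\lfloor n/\pi\Delta\rfloor$ and $t=r_{k+1}$. For $n\ge CJ^3$, $t$ is as small as required. Compute $c_n$ by Cauchy's formula on the boundary of $\{|\mu|\le\pi+t,\ |\mathrm{Im}\,\mu|\le\pi\}$.

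On the upper chord, replace $p$ by $p_k$ using (11). Then push the chord out to the arc $|\mu|=\pi+t$, which lies in $D_k$. Treat the lower chord by symmetry. This gives

$$
\pi^n|c_n|\le C(1+t/\pi)^{-n}+Ce^{-(1-\theta)\kappa k^{2/3}}\le e^{-(1-O(\theta))\kappa(n/\pi\Delta)^{2/3}}.\tag{12}
$$

*Lower bound in (ii).* We apply to $p$ a linear functional that selects bubbles of one volume. Take $V=\ell^3\ge CJ^3$, with $\ell$ an integer and $C$ large. Set

$$
\tau=\kappa V^{2/3},\qquad h=\frac{\tau\zeta}{\Delta V}.
$$

On the rectangle $\mathcal R=\{|\mathrm{Re}\,\zeta|\le1.3,\ |\mathrm{Im}\,\zeta|\le5\}$, $|h|$ is then as small as required. With $s=\frac38$ and $v_0=\frac54$, define

$$
\mathcal LF=\frac1i\int_{-4i}^{4i}F(\zeta)\,e^{\tau(v_0\zeta+s\zeta^2/2)}d\zeta,\qquad H(v)=\max_{|x|\le5/4}\big[(v-v_0)x-\tfrac12sx^2\big].
$$

**Lemma 3.** *Let $F=e^{-\tau v\zeta+Y(\zeta)}$ with $0\le v\le3$, where $Y$ is analytic and $O(\theta)\tau$ on $\mathcal R$. Then $|\mathcal LF|\le e^{-\tau(H(v)-O(\theta))}$. If also $Y$ is real on the real axis and $v\in[\frac{25}{32},\frac{55}{32}]$, then $\mathcal LF\ge e^{-\tau(H(v)+O(\theta))}>0$.*

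*Proof.* Shift the path to the vertical line through the maximizing $x$. The horizontal pieces contribute at most $e^{-\tau(3-O(\theta))}$, while $H<2$. This proves the first claim.

In the second case the maximizer is $x=(v-v_0)/s$. Cauchy's estimate gives $Y',Y''=O(\theta)\tau$ on a slightly smaller rectangle. The full exponent therefore has a real critical point $x_0=x+O(\theta)$. On the line $x_0+iy$ it equals its critical value minus $\frac12\tau y^2(s+O(\theta))$. The integral is real by symmetry, and equals the Gaussian value times $1+O(\theta)$. ∎

We need three facts about $A(v)=v^{2/3}+H(v)$.

* On $[\frac{25}{32},\frac{55}{32}]$ we have $H=\frac43(v-\frac54)^2$. There $A''>2$, $A'(1)=0$ and $A(1)=\frac{13}{12}$.
* On $[0,\frac{25}{32}]$, $A$ is concave, with endpoint values $\frac{325}{256}$ and $1.141\ldots$
* For $v\ge\frac{55}{32}$, $A$ increases.

Thus $A>\frac98>A(1)$ outside $[\frac{25}{32},\frac{55}{32}]$.

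**Step 1: first order in the large contours.** Put $k=\lfloor27V/64\rfloor$. Then $\mathcal R\subset D_{k+1}$, because $(64/27)^{1/3}=\frac43>1.3$.

On the path of $\mathcal L$ we have $\mathrm{Re}\,h=0$. By (8), contours with $V(\gamma)>k$ satisfy $|K_\gamma|\le\vartheta\lambda_\gamma$ there, where $\vartheta=e^{-9(1-\theta)\tau/16}$. Multiply these weights by a complex parameter of modulus at most $1/\vartheta$. Cauchy's estimate in this parameter, with (A) and (B), gives

$$
p=p_k+\sum_{V(\gamma)>k}K_\gamma e^{-\psi_\gamma}+O(\vartheta^2).\tag{13}
$$

The sum runs over translation classes. The functions $\psi_\gamma$ belong to the model truncated at $k$, so they are analytic on $\mathcal R$.

Discard the terms with $V(\gamma)>2V$ or $|\gamma|>8\tau/g$. By (6) and (8), they total at most $e^{-3\tau/2}$. In the other terms, replace $Z_I$ in (7) by $Z_I^{(k)}$. By (B), this costs $O(V\vartheta^2)$. All errors so far are at most $e^{-\tau(9/8-O(\theta))}$ on the path.

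**Step 2: positivity.** Each remaining term is an integral over the $L_x$, $x\in\gamma$, against a positive measure of mass $K_\gamma(0)$. The integrand is $e^{-\tau v\zeta+Y}$, with $v=V(\gamma)/V$ and

$$
Y=\sum_{x\in\gamma}\ln\frac{w(L_x,h)\,w_1(0)}{w(L_x,0)\,w_1(h)}-\psi_\gamma+\ln\frac{Z_I^{(k)}(-h)}{Z_I^{(k)}(h)}+\Delta V(\gamma)h .
$$

Here all arguments refer to $h$. The function $Y$ is real for real $h$. By (B) and (9),

$$|Y|\le(C|h|+\delta)|\gamma|+\theta\Delta V(\gamma)|h|=O(\theta)\tau,$$

so Lemma 3 applies.

Terms with $v\in[\frac{25}{32},\frac{55}{32}]$ contribute positively to $\mathcal Lp$. By (8) and the bound on $A$, the other terms total at most $e^{-\tau(9/8-O(\theta))}$. Shifting the path to $\mathrm{Re}\,\zeta=-\frac54$ gives $|\mathcal Lp_k|\le Ce^{-325\tau/256}$.

One positive term comes from a cube of side $\ell+2$ with label $\bar\omega$, with $B$ its boundary bonds. It has $v=1$. On these $6(\ell+2)^2$ bonds $f\ge e^{-\beta}$, and $w\ge c$ at $h=0$. Hence $K_\gamma(0)\ge e^{-(1+\theta)\tau}$. Since $A(1)<\frac98$, we conclude that

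$$
\mathcal Lp\ge e^{-\tau(A(1)+O(\theta))}.\tag{14}
$$

**Step 3: the Taylor coefficients.** Let $N=\lfloor3\pi\Delta V\rfloor$. In $\mathcal L(p-S_N)$, shift the path to $\mathrm{Re}\,\zeta=1$.

On that line $|\mu/\pi|\le e^{-(1-\theta)\tau/\pi\Delta V}$, so $|p-S_N|\le e^{-\tau(3-O(\theta))}$, while the kernel is at most $e^{23\tau/16}$. On the horizontal pieces $|p-S_N|\le e^{O(\theta)\tau}$, and the kernel is at most $e^{-25\tau/16}$. Thus $|\mathcal L(p-S_N)|\le e^{-3\tau/2}$.

For $n\le N$ we have

$$(\mu/i\pi)^n=(1-h/\pi)^n=e^{-\tau v\zeta+O(\theta)\tau},\qquad v=n/\pi\Delta V .$$

By Lemma 3 and (14), some $n\le N$ therefore satisfies

$$
\pi^n|c_n|\,e^{-\tau H(v)}\ge e^{-\tau(A(1)+O(\theta))}.\tag{15}
$$

On the other hand, $\pi^n|c_n|\le e^{-\tau(v^{2/3}-O(\theta))}$ for all $n\le N$. This follows from (12) when $v\ge\theta^{3/2}$, and from $\pi^n|c_n|\le C$ otherwise.

Hence $A(v)\le A(1)+O(\theta)$, which forces $v=1+O(\sqrt\theta)$. Then (15) gives $\pi^n|c_n|\ge e^{-\tau(1+O(\sqrt\theta))}$.

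Take $\theta$ to be a small multiple of $\varepsilon^2$, and choose $\ell$ so that $\pi\Delta\ell^3$ is near the middle of the prescribed interval. This proves the lower bound. It also shows that the radius is at most $\pi$. ∎

### 3.4 Best accuracy

It remains to prove the lower bound in (iii). Let $N_0=\lceil C'J^3\rceil$ with $C'$ large.

First let $N\ge N_0$, and suppose $R_N\le1$. Then $|S_N|\le CN$ on the set $\{|\mu|\le\pi\}\cup[-\mu_1,\mu_1]$. The map $\mu\mapsto\mu+\pi^2/\mu$ shows that this set has logarithmic capacity $(\mu_1^2+\pi^2)/2\mu_1>\pi$.

The Bernstein–Walsh inequality [16] then gives constants $\rho_3>\rho_2>\pi$ with $|S_N|\le CN(\rho_3/\rho_2)^N$ on $|\mu|=\rho_3$. Hence

$$|c_n|\le CN\rho_3^{N-n}\rho_2^{-N}\qquad(n\le N).$$

For a small $\varepsilon$ depending on $\mu_1$, this implies $\pi^n|c_n|\le e^{-cN}$ throughout $[N/(1+\varepsilon),N]$. That contradicts (ii) when $C'$ is large. So $R_N>1$.

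Now let $N<N_0$. By (ii), some $n\in[N_0,2N_0]$ has $|c_n|\ge e^{-CJ^3}$. The function $p-S_N$ has $c_n$ as its $n$-th coefficient. It is bounded by $CN_0$ on $|\mu|\le\pi$ and by $R_N$ on the real diameter.

In each half-disc, the diameter has harmonic measure at least $\frac12$ at points with $|\mu|\le1$. The two-constants theorem [16] and Cauchy's estimate give $|c_n|^2\le CN_0R_N$. Thus $R_N\ge e^{-CJ^3}$. ∎

## 4. Summary

We determined the radius and the reach of the Taylor expansion for the CMF quark sector with a fluctuating Polyakov loop. The value $\pi$ assumed in [1] is the exact radius. It is set by $Z_3$ bubbles, which a mean-field treatment omits, and the larger radius expected in [4,5] does not occur in this model.

The bubbles dominate the coefficients only from order $n\sim J^3$ on. Below that order the series behaves as if its radius were $\rho_q>3\pi$. It gives the true pressure with an error exponentially small in $J^3$, and no truncation does better than this scale. The range with proved error bounds is thus three times the range assumed in [1]. For massless free quarks $n_B\propto\mu+\mu^3/9\pi^2$, so going from $\pi$ to $3\pi$ raises the accessible density by a factor $27/5$.

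The theorem holds for the model (1) at sufficiently large $J$, and the threshold in $J$ has not been evaluated. Chiral fields and interacting hadrons are not included. The result is therefore not a statement about full QCD, and it does not revise the numerical estimate of [1] for the hadronic region $T\le150$ MeV.
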